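\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\a{\alpha}
\def\b{\beta}
\def\w{\wedge}
\def\cT{\mathcal T}
\def\cC{\mathcal C}
\def\vol{\mathrm{vol}}

\begin{document}

\title[Tamed versus compatible LCS structures]{Tamed versus compatible locally conformally symplectic structures on four-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Donaldson's tamed-to-compatible property fails for every non-zero Lee class on every closed almost complex $4$-manifold. Any locally conformally symplectic form with non-exact Lee form can be modified near a loop so that it tames an almost complex structure which is compatible with no locally conformally symplectic form, of any Lee class. For the given Lee class, the failure persists under $C^1$-small perturbations. Together with the recent solution of Donaldson's problem, this shows that taming implies compatibility exactly when the Lee class is zero. We also find an almost complex $4$-manifold with first Betti number $1$ on which every non-zero class is the Lee class of a taming form, and no class is the Lee class of a compatible one.
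\end{abstract}

\maketitle

\section{Introduction}

The starting point of this paper is the following result of Apostolov and Dloussky.

\begin{thm}\cite{AD1}\label{thm:AD}
The complex structure of every compact complex surface is tamed by a $2$-form $\omega$ such that
\begin{equation}\label{lcs}
d\omega=\a\w\omega,\qquad d\a=0.
\end{equation}
\end{thm}

A non-degenerate solution $\omega$ of \eqref{lcs} is said to be \emph{locally conformally symplectic} (LCS), with \emph{Lee form} $\a$. It \emph{tames} an almost complex structure $J$ if $\omega(v,Jv)>0$ for all $v\neq0$. It is \emph{compatible} with $J$ if, in addition, it is of type $(1,1)$. The form $e^f\omega$ has Lee form $\a+df$, so the relevant invariant is the \emph{Lee class} $[\a]$. To a closed almost complex $4$-manifold we thus attach two subsets of $H^1_{dR}(M,\R)$:
\begin{align*}
\cT(M,J)&=\{\text{Lee classes of LCS forms taming }J\},\\
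\cC(M,J)&=\{\text{Lee classes of LCS forms compatible with }J\}.
\end{align*}

For complex surfaces, these sets are studied in \cite{AD1,AD2,AD3}. When $b_1=1$, it is shown in \cite{AD2} that each of them is open or a single point, and that $\cT$ is a point only for Inoue--Bombieri surfaces and their blow-ups. The set $\cC$ can be empty: Belgun~\cite{B} found a family of Inoue--Bombieri surfaces without locally conformally K\"ahler metrics. In view of \cite{B,Br,GO} and of the recently announced proof of the Global Spherical Shell conjecture~\cite{O1}, these surfaces and their blow-ups are the only integrable examples with $\cT\neq\emptyset=\cC$.

\smallskip
The comparison of $\cT$ with $\cC$ is modelled in \cite{AD1} on a question of Donaldson~\cite{D}, which concerns the zero class and arbitrary almost complex structures. Taubes~\cite{T} answered it for generic $J$ when $b^+=1$, and a general solution appeared this year.

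\begin{thm}\cite{O2}\label{thm:O}
If an almost complex structure on a closed $4$-manifold is tamed by a symplectic form, then it is compatible with a symplectic form.
\end{thm}

Taming forms with non-zero Lee class are plentiful, by a theorem of Bertelson--Meigniez which extends the one of Eliashberg--Murphy~\cite{EM}.

\begin{thm}\cite{BM}\label{thm:BM}
Let $(M,J_0)$ be a closed connected almost complex $4$-manifold and $\a$ a closed non-exact $1$-form. Then some almost complex structure homotopic to $J_0$ is tamed by an LCS form with Lee form $\a$.
\end{thm}

Theorem~\ref{thm:O} and the integrable case suggest that taming should imply compatibility for LCS forms too, apart from exceptions which, like Belgun's, need special topology and special Lee classes. Our main result shows that the exceptions occur on every manifold and for every non-zero Lee class, and that they fill open sets. We write $d_\a=d-\a\w\cdot\,$.

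\begin{thm}\label{thm:A}
Let $\omega$ be an LCS form on a closed connected $4$-manifold $M$, with non-exact Lee form $\a$, and let $J_0$ be tamed by $\omega$. Let $U$ be an open neighbourhood of an embedded loop on which $\a$ has non-zero period. Then there are an LCS form $\omega'$ with Lee form $\a$ and an almost complex structure $J$ tamed by $\omega'$ such that
\begin{enumerate}
\item $(\omega',J)=(\omega,J_0)$ outside $U$, the form $\omega'-\omega$ is $d_\a$-exact, and $J$ is homotopic to $J_0$;
\item $\cC(M,J)=\emptyset$;
\item $[\a]\in\cT(M,J')\setminus\cC(M,J')$ for every almost complex structure $J'$ in a $C^1$-neighbourhood of $J$.
\end{enumerate}
\end{thm}

Combining this with Theorems~\ref{thm:O} and~\ref{thm:BM} settles the tamed-to-compatible problem for all Lee classes, as well as its generic version.

\begin{cor}\label{c:main}
Let $(M,J_0)$ be a closed connected almost complex $4$-manifold and $a\in H^1_{dR}(M,\R)$. Denote by $\mathcal J_a$ the set of almost complex structures $J$ homotopic to $J_0$ with $a\in\cT(M,J)$. The following conditions are equivalent.
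\begin{enumerate}
\item[\rm(a)] $a=0$;
\item[\rm(b)] $a\in\cC(M,J)$ for every $J\in\mathcal J_a$;
\item[\rm(c)] $\cC(M,J)\neq\emptyset$ for every $J\in\mathcal J_a$;
\item[\rm(d)] $a\in\cC(M,J)$ for a $C^1$-dense set of $J\in\mathcal J_a$.
\end{enumerate}
\end{cor}

By Theorem~\ref{thm:AD}, Theorem~\ref{thm:A} applies to every compact complex surface with odd $b_1$, since then $0\notin\cT$ \cite{AD1}. Changing the complex structure in an arbitrarily thin tube can therefore destroy all compatible LCS forms while keeping a taming one.

\smallskip
On a class VII surface, $\cT$ is a point or an interval, and lies on one side of $0$ \cite{AD1,AD3}. This too depends on integrability.

\begin{thm}\label{thm:B}
Let $Y$ be the Brieskorn homology sphere $\Sigma(2,3,7)$ and $M=S^1\times Y$, so that $b_1(M)=1$. There is an almost complex structure $J$ on $M$ with
\[
\cT(M,J)=H^1_{dR}(M,\R)\setminus\{0\},\qquad \cC(M,J)=\emptyset.
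\]
\end{thm}

The proofs use the fact that an exact taming form with Lee class $-a$ prevents $a$ from lying in $\cC$. This is the elementary half of the duality of Sullivan and Harvey--Lawson \cite{Su,HL}, in the twisted form used in \cite{Ot,AD3}. Symplectic forms expanding in opposite directions arise from Anosov flows, as discovered by Mitsumatsu~\cite{Mi}, and Massot--Niederkr\"uger--Wendl~\cite{MNW} related such Liouville pairs to cotamed forms. Theorem~\ref{thm:B} is a direct application of these ideas. For Theorem~\ref{thm:A} we have to localize the obstruction, and to make it work for all Lee classes at once. We do so on the complement of the figure-eight knot, using the flow of Smale and Franks--Williams \cite{Sm,FW} which is derived from an Anosov flow. Eliashberg's flexibility theorem~\cite{E} then allows us to insert the model into $M$.

Our results add nothing to the integrable theory. We also do not know whether one can take $\omega'=\omega$ in Theorem~\ref{thm:A}, for instance for the standard LCS form of a Hopf surface. Theorems~\ref{thm:A} and~\ref{thm:B} do not depend on the preprints \cite{O1,O2}.

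\section{Preliminaries}

Let $(M,J)$ be a closed almost complex $4$-manifold, oriented by $J$. We call a real $2$-form $\sigma$ \emph{semipositive} if $\sigma(v,Jv)\ge0$ for all $v$, that is, if $\sigma^{1,1}\ge0$. No condition is put on the $J$-anti-invariant part of $\sigma$.

\begin{lem}\label{l:obstruction}
Let $\a$ be a closed $1$-form on $M$, and $W\subset M$ a compact domain with smooth, possibly empty, boundary. Let $\b$ be a continuous $1$-form on $W$ which vanishes along $\partial W$ and is smooth in the interior. Suppose that
\[
S=d\b+\a\w\b
\]
is semipositive in the interior of $W$ and that $S^{1,1}\not\equiv0$. Then $[\a]\notin\cC(M,J)$.
\end{lem}

\begin{proof}
Otherwise, after a conformal change, there is a positive $(1,1)$-form $F$ with $dF=\a\w F$. Then
\[
d(\b\w F)=S\w F=S^{1,1}\w F
\]
is non-negative and not identically zero. Apply Stokes' theorem to the domains obtained from $W$ by removing thinner and thinner collars. The boundary integrals tend to $0$, whereas the interior integrals increase to a positive limit. This is a contradiction.
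\end{proof}

The next lemma produces the almost complex structures. It is a variant of the cotaming criterion of \cite{MNW}, in which one plane field is required to be complex.

\begin{lem}\label{l:linear}
Let $W$ be a compact oriented $4$-manifold with boundary. Let $\omega,P,\Gamma$ be smooth $2$-forms and $\kappa>0$ a smooth function on $W$, such that
\begin{equation}\label{hyp}
\begin{gathered}
\omega^2>0,\qquad P^2=0,\qquad P\w\omega>0,\qquad P\w\Gamma\ge0,\\
\omega\w\Gamma\ge-\kappa\,\omega^2,\qquad \Gamma^2<\kappa^2\omega^2.
\end{gathered}
\end{equation}
Then $\omega$ tames a smooth almost complex structure $J$ on $W$ with the following properties.
\begin{enumerate}
\item[\rm(a)] The plane field $\ker P$ is $J$-invariant and $P$ is semipositive.
\item[\rm(b)] If $w\ge0$ is a number such that $(wP+\Gamma)^2\ge\kappa^2\omega^2$ at some point, then $wP+\Gamma$ tames $J$ at that point.
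\end{enumerate}
\end{lem}

\begin{proof}
The form $\omega$ is non-degenerate on the plane field $H=\ker P$. Let $H'$ be its $\omega$-orthogonal complement, and write $\omega=A+B$ according to $TW=H\oplus H'$. Then $\omega^2=2A\w B$, and
\[
P=cB,\qquad \Gamma=eA+Q+e'B
\]
for functions $c>0$, $e\ge0$, $e'$ and a mixed term $Q$. Define $\Phi:H'\to H$ by $Q(u,v)=A(\Phi u,v)$, and $\det\Phi$ by $\Phi^*A=(\det\Phi)B$. For $r\in\R$, the pull-back of $A$ under the map $v+u\mapsto v+r\Phi u$ is
\[
A_r=A+rQ+r^2(\det\Phi)B.
\]
It satisfies $A_r^2=0$, whence $\Gamma^2=(ee'-\det\Phi)\,\omega^2$. The last two conditions in \eqref{hyp} therefore read $e+e'\ge-2\kappa$ and $ee'-\det\Phi<\kappa^2$. As $e\ge0$, they give
\begin{equation}\label{det}
-\det\Phi<\kappa^2-ee'\le(e+\kappa)^2.
\end{equation}

Fix a complex structure $j$ on $H$ such that $g=A(\cdot,j\cdot)$ is positive, and fix a metric $g_0$ on $H'$. For $\eta>0$ put $G=\Phi^*g+\eta g_0$. Let $j'$ be the complex structure on $H'$ such that
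\[
B(\cdot,j'\cdot)=G/\sqrt{\det G},
\]
the determinant being taken with respect to $B$. Split $\Phi=\Phi'+\Phi''$ into its complex linear and antilinear parts. In unitary frames each part is given by a complex number, and
\[
|\Phi'|^2-|\Phi''|^2=\det\Phi,\qquad |\Phi'|^2+|\Phi''|^2\le\sqrt{\det G}.
\]
The inequality follows by taking the trace of $\Phi^*g\le G$. As $\eta\to0$, the function $\sqrt{\det G}$ converges uniformly to $|\det\Phi|$. Thus $|\Phi''|^2\le\max(-\det\Phi,0)+o(1)$. By \eqref{det}, we can fix $\eta$ so small that
\begin{equation}\label{small}
\tau|\Phi''|<1,\qquad\text{where }\ \tau=\frac1{e+\kappa}.
\end{equation}

Every tangent vector can be written uniquely as $Z=v+u-\tau\Phi u$ with $v\in H$ and $u\in H'$. Set
\[
JZ=jv+j'u-\tau\Phi j'u.
\]
Using $\Phi j'=j(\Phi'-\Phi'')$, we find $B(Z,JZ)=|u|^2$ and
\begin{equation}\label{Ar}
A_r(Z,JZ)=|v+(r-\tau)\Phi'u|^2-(r-\tau)^2|\Phi''|^2|u|^2.
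\end{equation}
This proves (a). It also shows, by \eqref{small}, that $\omega=A_0+B$ tames $J$.

For (b), let $\sigma=wP+\Gamma$ and $\sigma^2=s\,\omega^2$ with $s\ge\kappa^2$. Since $\sigma^2>\Gamma^2$, we have $e>0$ at the point considered. There
\[
\sigma=eA_{1/e}+(s/e)B.
\]
Since $1-\tau e=\kappa\tau$, formula \eqref{Ar} yields
\[
\sigma(Z,JZ)=e\,\big|v+(e^{-1}-\tau)\Phi'u\big|^2+e^{-1}\big(s-\kappa^2\tau^2|\Phi''|^2\big)|u|^2.
\]
By \eqref{small}, this is positive for $Z\neq0$.
\end{proof}

We shall also need the normal form of an LCS structure near a loop. It is a case of the Darboux--Weinstein theorem for LCS manifolds \cite{CM,OS}, and we include the argument. Let $\lambda_0$ be the standard contact form on $\R^3$.

\begin{lem}\label{l:tube}
Let $\omega$ be an LCS form on $M$ with Lee form $\a$. Let $\gamma$ be an embedded loop with $\ell=|\int_\gamma\a|\neq0$, and $U$ a neighbourhood of $\gamma$. Then there are a closed ball $\mathbb B\subset\R^3$, an embedding of $(\R/\ell\Z)\times\mathbb B$ into $U$ and a smooth function $f$ on $M$ such that, on this tube,
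\[
\a+df=-dt,\qquad e^f\omega=d\lambda_0+dt\w\lambda_0.
\]
\end{lem}

\begin{proof}
After a conformal change, we can parametrize $\gamma$ by $t\in\R/\ell\Z$ so that $\a$ restricts to $-dt$. The stabilizer of a non-zero vector in $\mathrm{Sp}(4,\R)$ is connected, so $\dot\gamma$ extends to a symplectic frame along $\gamma$. This gives tubular coordinates in which $\omega$ agrees along $\gamma$ with $\omega_0=d\lambda_0+dt\w\lambda_0$. A further conformal change, trivial on $\gamma$, makes $\a=-dt$ near $\gamma$.

The radial homotopy operator in the $\R^3$-direction anticommutes with $dt\w\cdot\,$. It therefore provides a $1$-form $\chi$, vanishing along $\gamma$, such that $\omega-\omega_0=d_\a\chi$. The forms $\omega_r=\omega_0+r\,d_\a\chi$, $r\in[0,1]$, are non-degenerate near $\gamma$. Define vector fields $V_r$ by $\iota_{V_r}\omega_r=-\chi$. They vanish along $\gamma$, so their flow $\Psi_r$ is defined near $\gamma$ up to time $1$.

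On the cyclic cover, $e^t\omega_r$ is symplectic and its $r$-derivative is $d(e^t\chi)$. Moser's argument gives $\Psi_1^*(e^t\omega)=e^t\omega_0$. Hence $\Psi_1^*\omega$ is conformal to $\omega_0$. The lemma follows, because an LCS form in dimension $4$ determines its Lee form.
\end{proof}

\section{An example with $b_1=1$}

The manifold $Y=\Sigma(2,3,7)$ is the quotient of $\mathrm{PSL}(2,\R)$ by the $(2,3,7)$ triangle group. It thus has a coframe $(\theta,\nu,\mu)$ with
\[
d\nu=\theta\w\nu,\qquad d\mu=-\theta\w\mu,\qquad d\theta=\nu\w\mu.
\]

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $t$ be the coordinate on $S^1$, so that $[dt]$ spans $H^1_{dR}(M,\R)$. Let $J$ be the almost complex structure whose $(1,0)$-forms are spanned by $\theta+i\nu$ and $dt+i\mu$. For $b\in\R$ put
\begin{align*}
\omega_b&=d(\nu+b\mu)+b\,dt\w(\nu+b\mu)\\
&=\theta\w\nu+b^2\,dt\w\mu-b\,\mathrm{Im}\big((\theta+i\nu)\w(dt+i\mu)\big).
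\end{align*}
Its $(1,1)$-part is $\theta\w\nu+b^2dt\w\mu$. For $b\neq0$, the form $\omega_b$ is therefore a taming LCS form with Lee form $-b\,dt$. For every $b$, it is semipositive with non-zero $(1,1)$-part. Lemma~\ref{l:obstruction}, with $W=M$, then shows that $b[dt]\notin\cC(M,J)$.

Finally, $\omega_0=d\nu$ is a non-zero exact semipositive form of type $(1,1)$. Its wedge product with a taming symplectic form would have positive integral, which is impossible. Thus $0\notin\cT(M,J)$.
\end{proof}

\section{The space of Lee classes}

\subsection{A flow on the complement of the figure-eight knot}
Only the following properties of the flow will be used.

\begin{lem}\label{l:flow}
There is a compact $3$-manifold $N$, diffeomorphic to the exterior of the figure-eight knot, with a coframe $(\theta,\nu,\mu)$ such that
\begin{equation}\label{structure}
d\nu=\theta\w\nu,\qquad d\mu=\theta\w(p\mu+q\nu),\qquad -\tfrac{21}{20}\le p\le\tfrac12,\quad |q|\le\tfrac1{20},
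\end{equation}
for smooth functions $p,q$. Let $X$ be the vector field with $\theta(X)=1$ and $\nu(X)=\mu(X)=0$. Then the following hold.
\begin{enumerate}
\item[\rm(a)] There is a smooth function $\rho$ on $N$, positive in the interior and zero on $\partial N$, with $X\rho\ge0$ on $N$ and $X\rho>0$ on $\partial N$.
\item[\rm(b)] Near $\partial N$ there are coordinates $(x,y,s)$, with $s$ periodic, in which $\partial N=\{x^2+y^2=r^2\}$ and
\[
\theta=ds,\qquad \nu=dx-x\,ds,\qquad \mu=dy-\tfrac12y\,ds.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Let $e^{\pm h}$ be the eigenvalues of the automorphism $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ of $T^2$, and let $x_1,x_2$ be the corresponding linear coordinates. Let $Y_0$ be the quotient of $T^2\times\R$ by
\[
(x_1,x_2,s)\mapsto(e^hx_1,e^{-h}x_2,s-h).
\]
The forms $\theta=ds$, $\nu=e^sdx_1$ and $\mu_0=e^{-s}dx_2$ descend to $Y_0$. The complement of the circle $C=\{x_1=x_2=0\}$ is the complement of the figure-eight knot, see \cite[Ch.~5]{BZ}. Near $C$ we use the coordinates $x=e^sx_1$, $y=e^{-s}x_2$ and $s$. In these coordinates $\nu=dx-x\,ds$ and $\mu_0=dy+y\,ds$.

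Choose a bump function $0\le\varphi\le1$ on $\R$ with small support, equal to $1$ near $0$. Choose a compactly supported function $\psi$ with $\psi(y)=\frac32y$ near $0$ and $-\frac1{20}\le\psi'\le\frac32$. Replacing $\psi(y)$ by $c\,\psi(y/c)$ with $c>0$ small, we may assume that $|\varphi'(x)\psi(y)|\le\frac1{20}$ and that $\varphi(x)\psi(y)$ is supported in the coordinate domain. Put
\[
\mu=\mu_0-\varphi(x)\psi(y)\,ds.
\]
Then \eqref{structure} holds with $p=\varphi\psi'-1$ and $q=\varphi'\psi$.

Near $C$ we have $\mu=dy-\frac12y\,ds$, hence $X(x^2+y^2)=2x^2+y^2$. Let $N=Y_0\setminus\{x^2+y^2<r^2\}$ with $r$ small. For $\rho$ we take a non-decreasing function of $x^2+y^2$ which equals $x^2+y^2-r^2$ near $\partial N$ and is constant outside a thin collar.
\end{proof}

\subsection{A local obstruction to compatibility}
Fix $\ell>0$ and put
\[
W=(\R/\ell\Z)\times N,\qquad \lambda=\nu+\mu,\qquad \omega=d\lambda+dt\w\lambda.
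\]
We orient $W$ by $\vol=dt\w\theta\w\nu\w\mu$. By \eqref{structure},
\begin{equation}\label{D}
\omega^2=2\,dt\w\lambda\w d\lambda=2D\,\vol,\qquad D=1+q-p>0.
\end{equation}
Thus $\lambda$ is a contact form on $N$, and $\omega$ is an LCS form with Lee form $-dt$.

We say that an almost complex structure on $W$ \emph{excludes} $b\in\R$ if the hypothesis of Lemma~\ref{l:obstruction} holds for $\a=-b\,dt$. Explicitly, there must be a continuous $1$-form $\b_b$, smooth in the interior and vanishing along $\partial W$, such that $d\b_b-b\,dt\w\b_b$ is semipositive and its $(1,1)$-part is not identically zero.

\begin{prop}\label{p:model}
Let $I$ be one of the intervals $[1,\infty)$, $[0,1]$, $[-1,0]$, $(-\infty,-1]$. Then $\omega$ tames an almost complex structure $J_I$ on $W$ which excludes every $b\in I$. For $I=[1,\infty)$, one can choose $J_I$ so that all sufficiently $C^1$-close almost complex structures also exclude every $b\in I$.
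\end{prop}

\begin{proof}
Let $\epsilon=\pm1$ be the sign of the non-zero elements of $I$. For a constant $m$, put
\[
\b=\nu-m\mu,\qquad R=-\epsilon\,dt\w\b.
\]
We choose $m$ and two forms $\Gamma,\Gamma'$ according to the table
\[
\begin{array}{c|c|c|c}
I&m&\Gamma&\Gamma'\\ \hline
{[1,\infty)}&2&d\b&R\\
{[0,1]}&1/2&R&d\b\\
{[-1,0]}&-3/4&R&d\b\\
{(-\infty,-1]}&-3/4&d\b&R
\end{array}
\]
and we set
\[
P=d\rho\w\b+\rho\,\Gamma'.
\]
Thus $P=(d\rho-\epsilon\rho\,dt)\w\b$ if $I$ is unbounded, and $P=d(\rho\b)$ is pulled back from $N$ if $I$ is bounded. In all cases $P^2=\Gamma^2=0$.

\smallskip
\noindent\emph{Step 1: the hypotheses of Lemma~\ref{l:linear}.}
Write $\sigma\w\sigma'=\langle\sigma,\sigma'\rangle\,\vol$. Each of the forms above can be written as
\[
\sigma=dt\w u+\theta\w v+c\,\nu\w\mu,
\]
where $u,v$ are combinations of $\nu$ and $\mu$. For two such forms,
\[
\langle\sigma,\sigma'\rangle\,\nu\w\mu=v\w u'+v'\w u.
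\]
Since $d\lambda=\theta\w\big((1+q)\nu+p\mu\big)$ and $d\b=\theta\w\big((1-mq)\nu-mp\mu\big)$, we obtain
\begin{gather*}
\langle\omega,R\rangle=\epsilon(m+mq+p),\qquad \langle\omega,d\b\rangle=1+m(p-q),\\
k:=\langle R,d\b\rangle=\epsilon m(1-mq-p),\\
\langle\omega,d\rho\w\b\rangle=(1+m)X\rho,\qquad \langle d\rho\w\b,R\rangle=\langle d\rho\w\b,d\b\rangle=0.
\end{gather*}
The bounds in \eqref{structure} give $k>0$ in all four cases. We claim that
\begin{equation}\label{ineq}
\langle\omega,\Gamma'\rangle>0,\qquad \langle\omega,\Gamma\rangle>-\sqrt{kD}.
\end{equation}
\begin{enumerate}
\item[$\bullet$] If $m=-3/4$, then $\langle\omega,R\rangle\ge0.2$ and $\langle\omega,d\b\rangle\ge0.5$.
\item[$\bullet$] If $m=2$, then $\langle\omega,\Gamma'\rangle\ge0.85$ and $\langle\omega,\Gamma\rangle\ge-1.2$. The latter function is positive where $p>-0.4$. Where $p\le-0.4$, we have $D\ge1.35$ and $k\ge2.6$, so $\sqrt{kD}>1.8$.
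\item[$\bullet$] If $m=1/2$, then $\langle\omega,\Gamma'\rangle\ge0.45$ and $\langle\omega,\Gamma\rangle\ge-0.6$. The latter function is again positive where $p>-0.4$. Where $p\le-0.4$, we have $D\ge1.35$ and $k\ge0.68$, so $\sqrt{kD}>0.9$.
\end{enumerate}
This proves \eqref{ineq}. Since $m>-1$, Lemma~\ref{l:flow}(a) now gives
\[
\langle P,\omega\rangle=(1+m)X\rho+\rho\langle\omega,\Gamma'\rangle>0,\qquad \langle P,\Gamma\rangle=\rho k\ge0
\]
on all of $W$. Put $\kappa=\frac12\sqrt{k/D}$, so that
\[
\kappa\,\omega^2=\sqrt{kD}\,\vol,\qquad \kappa^2\omega^2=\tfrac12k\,\vol.
\]
Then \eqref{hyp} holds. Let $J_I$ be given by Lemma~\ref{l:linear}. As $(wP+\Gamma)^2=2w\rho k\,\vol$, we conclude that
\begin{equation}\label{tames}
wP+\Gamma\ \text{ tames }J_I\text{ at every interior point where }w\ge1/\rho.
\end{equation}

\smallskip
\noindent\emph{Step 2: the excluded values.}
Let $b\in I$, so that $-b\,dt\w\b=|b|R$. If $I$ is unbounded, take $\b_b=\rho^{|b|}\b$. Then
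\[
d\b_b-b\,dt\w\b_b=\rho^{|b|}\Big(\frac{|b|}{\rho}P+\Gamma\Big),
\]
which tames $J_I$ in the interior by \eqref{tames}. If $I$ is bounded, take $\b_b=\rho\b$. Then
\[
d\b_b-b\,dt\w\b_b=P+|b|\rho\,\Gamma.
\]
For $0<|b|\le1$, this form tames $J_I$ in the interior, by \eqref{tames} with $w=1/(|b|\rho)$. For $b=0$ it equals $P$, which is non-zero, semipositive and of type $(1,1)$. So $J_I$ excludes every $b\in I$.

\smallskip
\noindent\emph{Step 3: stability for $I=[1,\infty)$.}
Here $m=2$, $\Gamma=d\b$ and $P=\zeta\w\b$, where $\zeta=d\rho-\rho\,dt$ vanishes nowhere. The function $\langle P,\Gamma\rangle$ is zero on $\partial W$, and we first remove this degeneracy. Let $g$ be a smooth function on $N$ equal to $\pm y$ near $\partial N$. For $\delta>0$ put
\[
\hat\b=\b+\delta(dg-g\,dt),\qquad \hat P=\zeta\w\hat\b,\qquad \hat\Gamma=d\hat\b=d\b+\delta\,dt\w dg.
\]
The term in $\delta^2$ of $\hat\b\w d\hat\b$ vanishes, so $\langle\hat P,\hat\Gamma\rangle=\rho k+\delta k_1$ for a function $k_1$ independent of $\delta$. Along $\partial W$,
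\[
k_1\vol=d\rho\w dt\w(dg\w\b-g\,d\b).
\]
By Lemma~\ref{l:flow}(b), we have $\b=d(x-2y)-(x-y)\,ds$ near $\partial N$. The restriction of $dg\w\b-g\,d\b$ to $\partial N$ is therefore the area form $\pm(y\,dx-x\,dy)\w ds$. We choose the sign of $g$ so that $k_1>0$ on $\partial W$. For small $\delta$ we then have, on all of $W$,
\[
\langle\hat P,\hat\Gamma\rangle>0,\qquad \langle\hat P,\hat\Gamma\rangle\ge\tfrac12\rho k,\qquad |\langle\hat\Gamma,\hat\Gamma\rangle|<\tfrac12k.
\]
The strict inequalities $P\w\omega>0$ and $\omega\w\Gamma>-\kappa\,\omega^2$ of Step~1 also persist for $\hat P$ and $\hat\Gamma$.

Now let $J_I$ be given by Lemma~\ref{l:linear} applied to $(\omega,\hat P,\hat\Gamma,\kappa)$. The function $w_0=k/(2\langle\hat P,\hat\Gamma\rangle)$ is smooth on $W$ and satisfies
\[
\rho w_0\le1,\qquad (w_0\hat P+\hat\Gamma)^2>\tfrac12k\,\vol.
\]
Hence $w_0\hat P+\hat\Gamma$ tames $J_I$ on the whole compact manifold $W$.

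Since $\ker\hat P$ is $J_I$-invariant, we can write $\hat\b=f_1\zeta+f_2\,\zeta\circ J_I$ with smooth functions $f_1,f_2$. Since $\hat P$ is semipositive and nowhere zero, $f_2<0$. For another almost complex structure $J'$ on $W$, put
\[
\b'=f_1\zeta+f_2\,\zeta\circ J',\qquad P'=\zeta\w\b'.
\]
The form $P'$ is semipositive for $J'$, because
\[
P'(v,J'v)=-f_2\big(\zeta(v)^2+\zeta(J'v)^2\big).
\]
If $J'$ is $C^1$-close to $J_I$, then $w_0P'+d\b'$ is $C^0$-close to $w_0\hat P+\hat\Gamma$, and so it tames $J'$. For $b\ge1$, the form
\[
d(\rho^b\b')-b\,dt\w\rho^b\b'=\rho^b\Big(\Big(\frac b\rho-w_0\Big)P'+\big(w_0P'+d\b'\big)\Big)
\]
then tames $J'$ in the interior of $W$. Thus $J'$ excludes $b$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}
We use the following form of Eliashberg's theorem, see \cite{E} and \cite[Thm.~1.1]{BEM}.

\begin{thm}\cite{E,BEM}\label{thm:E}
On an oriented $3$-manifold, a cooriented plane field which is a positive contact structure near a closed set $K$ is homotopic, relative to $K$, to a positive contact structure.
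\end{thm}

The statement of Theorem~\ref{thm:A} is invariant under conformal changes. By Lemma~\ref{l:tube}, we may therefore assume that $U$ contains a tube $V=(\R/\ell\Z)\times\mathbb B$ on which
\[
\a=-dt,\qquad \omega=d\lambda_0+dt\w\lambda_0.
\]

Being a knot exterior, $N$ embeds in $\R^3$, with either orientation. Choose four disjoint copies $N_I$ of $N$ in the interior of $\mathbb B$, one for each interval in Proposition~\ref{p:model}, such that $\lambda\w d\lambda$ and $\lambda_0\w d\lambda_0$ define the same orientation. The form $\lambda$ extends as a contact form to a neighbourhood of each copy.

Cooriented plane fields on $N$ correspond to maps $N\to S^2$. They are all homotopic, because $N$ has the homotopy type of a $2$-complex and $H^2(N,\Z)=0$. By homotopy extension, $\ker\lambda_0$ is homotopic, relative to a neighbourhood of $\partial\mathbb B$, to a plane field equal to $\ker\lambda$ near each $N_I$. Apply Theorem~\ref{thm:E} and multiply a defining form by a positive function. We obtain a contact form $\lambda'$ on $\mathbb B$ such that
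\[
\lambda'=\lambda_0\ \text{ near }\partial\mathbb B,\qquad \lambda'=\lambda\ \text{ on each }N_I,
\]
and such that $\ker\lambda'$ is homotopic to $\ker\lambda_0$ relative to the boundary. Define
\[
\omega'=d\lambda'+dt\w\lambda'\ \text{ on }V,\qquad \omega'=\omega\ \text{ on }M\setminus V.
\]
This is an LCS form with Lee form $\a$, and $\omega'-\omega=d_\a(\lambda'-\lambda_0)$.

The complex structures on a vector space which are tamed by a given non-degenerate $2$-form make up a contractible manifold. Hence there is an almost complex structure $J$ on $M$, tamed by $\omega'$, which equals $J_0$ outside $V$ and equals $J_I$ on each $W_I=(\R/\ell\Z)\times N_I$. For $I=[1,\infty)$ we use the stable choice from Proposition~\ref{p:model}.

The homotopy of plane fields lifts to a path of pairs $(\lambda_r,\sigma_r)$ on $\mathbb B$ with $\lambda_r\w\sigma_r>0$. This path joins $(\lambda_0,d\lambda_0)$ to $(\lambda',d\lambda')$ and is constant near $\partial\mathbb B$. The non-degenerate forms $\sigma_r+dt\w\lambda_r$ then join $\omega$ to $\omega'$, so $J$ is homotopic to $J_0$. This proves (1).

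Let $c\in H^1_{dR}(M,\R)$ be any class. Since $H^1_{dR}(V,\R)$ is spanned by $[dt]$, the class $c$ has a representative equal to $-b\,dt$ on $V$, for some $b\in\R$. The four intervals cover $\R$, so $b$ lies in one of them, say $I$. By Proposition~\ref{p:model} and Lemma~\ref{l:obstruction}, applied on $W_I$, we get $c\notin\cC(M,J)$. This proves (2).

Finally, let $J'$ be $C^1$-close to $J$. Then $\omega'$ tames $J'$, so $[\a]\in\cT(M,J')$. The class $[\a]$ corresponds to $b=1$, and $J'$ excludes this value on $W_{[1,\infty)}$. By Lemma~\ref{l:obstruction}, $[\a]\notin\cC(M,J')$. This proves (3). \hfill$\Box$

\subsection{Proof of Corollary~\ref{c:main}}
An LCS form with zero Lee class is conformal to a symplectic form. Hence (a) implies (b) by Theorem~\ref{thm:O}, and (b) clearly implies (c) and (d).

Suppose that $a\neq0$. By Theorem~\ref{thm:BM}, the set $\mathcal J_a$ is non-empty, and $a$ has non-zero period on some embedded loop. Theorem~\ref{thm:A} therefore provides some $J\in\mathcal J_a$ for which conclusion (2) contradicts (c), and conclusion (3) contradicts (b) and (d). \hfill$\Box$

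\end{document}
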